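# The sharp form of the quantitative Benjamini–Kalai–Schramm theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the largest noise stability of a function with a given sum of squared influences. On the uniform cube and in Gaussian space the constants are absolute, and the upper bound holds for all products of strongly log-concave measures. We also solve the problem for every finite product space $(\Omega,\pi)^n$ at each fixed noise rate. The main tool is a weak-type hypercontractive inequality that gains a factor $\sqrt{\log\lambda}$ over Markov's inequality.

## 1. Introduction

We use the two settings of Bouyrie [B]. Throughout, $\rho=e^{-t}\in(0,1)$.

**(D)** Here $\mu=\pi^{\otimes n}$, where $\pi$ is a probability measure on a finite set $\Omega$, $|\Omega|\ge2$, with smallest atom $\pi_*>0$. We put $T_\rho=P_t=(\rho I+(1-\rho)\mathbb E_\pi)^{\otimes n}$ and $\Gamma_if=|f-\mathbb E_if|$, where $\mathbb E_i$ averages the $i$-th coordinate. The *uniform cube* is the case $\Omega=\{\pm1\}$, $\pi_*=1/2$.

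**(C)** Here $\mu=\bigotimes_i e^{-U_i}dx$ is a probability measure on $\prod_i\mathbb R^{n_i}$, with $U_i$ smooth and $\operatorname{Hess}U_i\ge I$. Any positive lower bound reduces to this one by scaling. The semigroup $T_\rho=P_t$ has generator $\Delta-\sum_i\nabla U_i\cdot\nabla_i$, and $\Gamma_if=|\nabla_if|$ for $f\in H^1(\mu)$. As in [B], sets are treated by approximation.

Define
$$S_\rho(f)=\operatorname{Cov}(f,T_\rho f),\qquad W(f)=\sum_i\|\Gamma_if\|_1^2 .$$
For $0<\delta\le1$, let
$$B(\rho,\delta)=\sup\Big\{\frac{S_\rho(f)}{\operatorname{Var}f}:\ W(f)\le\delta\operatorname{Var}f\Big\},$$
the supremum being over nonconstant functions of any number of variables.

### Previous results

Benjamini, Kalai and Schramm [BKS] proved that Boolean functions with $W\to0$ are noise sensitive. Polynomial bounds were obtained by Keller and Kindler [KK] on the cube and by Keller, Mossel and Sen [KMS] in Gaussian space; see also Eldan and Gross [EG]. Bouyrie [B] treated both (C) and (D). On the uniform cube and in Gaussian space his bound is $B\le7\delta^{(1-\sqrt\rho)/2}$.

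The best previous bound that I know on the uniform cube is van Handel's [R]:
$$B(\rho,\delta)\le\delta^{\frac{1-\rho}{1+\rho}}. \tag{1}$$
Ivanisvili and Zhang [IZ] extended the argument to biased cubes and positively curved product spaces. Ahlberg, Hillairet and Toropova [AHT] obtained the exponent $\tanh(\alpha t/2)$ on biased cubes, where $\alpha$ is the log-Sobolev constant, and a Gaussian version. Caravenna and Donadini [CD] proved power bounds on general product spaces. They also showed that (1) is attained up to logarithmic corrections, so its exponent cannot be improved.

### New results

**Theorem 1.** Let
$$\Psi(\rho,\delta)=\rho\,\delta^{\frac{1-\rho}{1+\rho}}\Big(1+\rho(1-\rho)^3\log\frac1\delta\Big)^{-\frac1{1+\rho}} .$$
There are absolute constants $c,C>0$ such that, for all $\rho\in(0,1)$ and $\delta\in(0,1]$:

1. $B(\rho,\delta)\le C\Psi(\rho,\delta)$ on the uniform cube and in setting (C).
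2. $B(\rho,\delta)\ge c\Psi(\rho,\delta)$ on the uniform cube and in standard Gaussian space. On the cube this is witnessed by monotone $\pm1$-valued functions with mean arbitrarily close to $0$.

Thus (1) has the wrong order as $\delta\to0$ for every fixed $\rho$. For $\rho\ge1/2$, it has the right order exactly when $(1-\rho)^3\log(1/\delta)$ is bounded.

In setting (D), let $p$ be the least exponent with $\|T_{\sqrt\rho}\|_{p\to2}\le1$. It lies in $(1,2)$, does not depend on $n$, and equals $1+\rho$ on the uniform cube [O, Chapters 9–10]. In setting (C), put $p=1+\rho$; the same norm bound holds [BGL]. We write
$$q=\frac p{p-1},\qquad \varepsilon=2-p,\qquad \theta=\frac2p-1=1-\frac2q=\frac\varepsilon p .$$
By duality, $\|T_{\sqrt\rho}\|_{2\to q}\le1$.

**Theorem 2.** In setting (D), with constants depending only on $\pi$ and $\rho$,
$$B(\rho,\delta)\asymp\delta^{\theta}\Big(\log\frac e\delta\Big)^{-1/p}.$$
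The lower bound is witnessed by Boolean functions.

For $\pi_*<1/2$, the optimal hypercontractive constants of Latała–Oleszkiewicz and Wolff (see [O, Chapter 10]) make the exponent explicit:
$$\theta=\frac{\operatorname{artanh}\big((1-2\pi_*)\frac{1-\rho}{1+\rho}\big)}{\operatorname{artanh}(1-2\pi_*)}.$$
We do not use this formula. Both upper bounds come from the following inequality.

**Theorem 3.** In setting (D) there is $M=M(\pi,\rho)\ge1$ such that for all $n$, all $g$ with $\|g\|_2=1$, and all $\lambda>1$,
$$\mu\big(|T_{\sqrt\rho}\,g|^q>\lambda\big)\le\frac{M}{\lambda\sqrt{\log\lambda}} .$$
On the uniform cube one can take $M=Cq/\sqrt\varepsilon$ with $C$ absolute.

Let $N,N'$ be $\rho$-correlated standard Gaussians. Write $\Lambda_\rho(m)=\mathbb P(N\ge a,\,N'\ge a)$, where $\mathbb P(N\ge a)=m$.

**Corollary 4.** In both settings, every measurable set $A$ satisfies
$$\langle 1_A,T_\rho1_A\rangle\le K\,\mu(A)^{2/p}\Big(1+\varepsilon\log\frac1{\mu(A)}\Big)^{-1/q}. \tag{2}$$
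Here $K=K(\pi,\rho)$ in (D), and $K$ is absolute on the uniform cube and in (C). On the uniform cube, $\langle1_A,T_\rho1_A\rangle\le C\Lambda_\rho(\mu(A))$ with $C$ absolute.

The classical small-set expansion bound is $\mu(A)^{2/p}$ [O]; see [KS] for dimension-dependent refinements. The last assertion says that Borell's Gaussian noise stability bound holds on the cube up to an absolute factor, with no assumption on influences.

The $L^1$ analogue of Theorem 3 on the cube is Talagrand's convolution conjecture. It was proved by Lu, Guo and Fang [LGF], following work of Chen. We borrow the stopped martingale and the summation by parts from Shaposhnikov's proof [Sh]. The new difficulty is that $(T_{\sqrt\rho}g)^q$ is nonlinear in $g$. We linearize it at predictable points and control the resulting drift by the one-step deficit in hypercontractivity.

Unless stated otherwise, $c,C$ denote positive absolute constants.

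## 2. Proof of Theorem 3

Write $T=T_{\sqrt\rho}$. In one coordinate, $T\psi(x)=\sum_yk(x,y)\psi(y)\pi(y)$, where
$$k(x,y)=1-\sqrt\rho+\sqrt\rho\,1_{x=y}/\pi(x)>0 .$$
Put $D=(\max k/\min k)^q$.

### 2.1 One coordinate

Let $(X,Y)$ have law $\pi(x)k(x,y)\pi(y)$. Let $\phi,\psi$ be positive functions on $\Omega$ with $\mathbb E\phi=\mathbb E\psi^2=1$ and $\max\phi\le D\min\phi$. Define
$$w=\phi(X)^{1/p}\psi(Y),\qquad d=1-\mathbb Ew,\qquad b=\|\phi-1\|_\infty,$$
and let $a(x,u)=\pi(u)(\phi(u)-\phi(x))_+$. Symmetrizing in $x$ and $u$ gives, for every $f$,
$$\sum_{x,u}\pi(x)a(x,u)(f(u)-f(x))=\mathbb E[(\phi-1)f]. \tag{3}$$
Given positive numbers $\tau=\tau(x,u)$, set
$$\xi(x,y)=\phi(x)-1-\sum_ua(x,u)\Big[q\tau^{q-1}\frac{k(u,y)}{k(x,y)}-(q-1)\tau^q-1\Big]. \tag{4}$$

**Lemma 5.** We have $d\ge0$ and
$$\pi_*^2b^2\le\mathbb E[w\log\phi(X)]+\pi_*^{-2}d. \tag{5}$$
Moreover, $\tau$ can be chosen depending on $\phi$ but not on $\psi$, so that $\xi=\xi(X,Y)$ satisfies
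$$|\mathbb E[w\xi]|\le\beta b\sqrt d,\qquad \mathbb E[w\xi^2]\le\beta^2b^2. \tag{6}$$
Here $\beta=\beta(\pi,\rho)$, and $\beta=Cq/\sqrt\varepsilon$ on the uniform cube.

*Proof.* Put $h=\phi^{1/q}$ and $H=T\psi$. Then $\|h\|_q=1$, $\|H\|_q\le1$ and $\mathbb Ew=\mathbb E[h^{q-1}H]$. Hölder's inequality gives $\mathbb E[h^{q-2}H^2]\le1$. Expanding the square,
$$0\le\mathbb E[h^{q-2}(H-h)^2]\le2d. \tag{7}$$

Pinsker's inequality gives $\mathbb E[\phi\log\phi]\ge\frac12\|\phi-1\|_1^2\ge2\pi_*^2b^2$. Also $\phi\log^2\phi\le(\phi-1)^2$. By Cauchy–Schwarz and (7),
$$\mathbb E[w\log\phi(X)]=\mathbb E[\phi\log\phi]+\mathbb E[h^{q-1}(H-h)\log\phi]\ge2\pi_*^2b^2-b\sqrt{2d}.$$
This implies (5).

Averaging over $Y$ shows that $\mathbb E[w\xi]=J(H)$, where $J$ is the linear functional
$$J(H)=\sum_x\pi(x)h(x)^{q-1}\Big\{(\phi(x)-1)H(x)-\sum_ua(x,u)\big[q\tau^{q-1}H(u)-((q-1)\tau^q+1)H(x)\big]\Big\}.$$

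*General $\pi$.* Choose $\tau(x,u)=h(u)/h(x)$. By (3),
$$J(h)=\mathbb E[\phi(\phi-1)]-\sum_{x,u}\pi(x)a(x,u)(\phi(u)-\phi(x))=0 .$$
Since $D^{-1}\le\phi\le D$, both $\xi$ and the coefficients of $J$ are $O_{\pi,\rho}(b)$. For the same reason, (7) gives $\|H-h\|_\infty=O_{\pi,\rho}(\sqrt d)$. This proves (6).

*The uniform cube.* To get uniform constants we choose $\tau=1$ instead. By symmetry, assume $\phi(x)=1+bx$. Then
$$\xi(x,y)=bx-qb\,1_{x=-1}\Big(\frac{k(1,y)}{k(-1,y)}-1\Big).$$
We have $w\le3$ and $\varepsilon/2\le k\le2$. The second moment of $k(1,Y)/k(-1,Y)$ given $X=-1$ is $\frac12\sum_yk(1,y)^2/k(-1,y)\le8/\varepsilon$. Hence $\mathbb E[w\xi^2]\le Cq^2b^2/\varepsilon$.

Writing subscripts for values at $\pm1$,
$$J(H)=\tfrac b2\big[h_+^{q-1}H_+-h_-^{q-1}H_--qh_-^{q-1}(H_+-H_-)\big].$$
By (7), $h_\pm^{q-1}|H_\pm-h_\pm|\le C\sqrt d$. Since $h_-\le h_+$, it follows that $|J(H)-J(h)|\le Cqb\sqrt d$. The mean value theorem, applied to $h_+^q-h_-^q=2b$, gives
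$$0\le J(h)\le b^2\big(1-(h_-/h_+)^{q-1}\big)\le b^2\Big(1-\frac{1-b}{1+b}\Big)\le2b^3 .$$
As $1/\rho\le q$, it now suffices to show that $d\ge c\rho\varepsilon b^4$.

Write $\phi^{1/p}=(1+\zeta x)/\|1+\zeta x\|_p$, where $\zeta=\tanh(p^{-1}\operatorname{artanh}b)\in[b/2,1)$. The coefficients $\binom p{2j}$ are nonnegative, and $\binom p4\ge p\rho\varepsilon/24$. The binomial series and Bernoulli's inequality give
$$2\ge\|1+\zeta x\|_p^2\ge1+\rho\zeta^2+\rho\varepsilon\zeta^4/12 .$$
Thus $\|T\phi^{1/p}\|_2^2\le1-\rho\varepsilon\zeta^4/24$. Since $1-d=\langle T\phi^{1/p},\psi\rangle\le\|T\phi^{1/p}\|_2$, the claim follows. ∎

### 2.2 Many coordinates

By positivity of $T$ and approximation, assume $g>0$. Put $G=Tg$, $F=G^q$ and $A=\{F>\lambda\}$. Hypercontractivity gives $\mathbb EF\le1$, so Markov's inequality handles $\lambda\le e$. Assume $\lambda>e$.

Define
$$\phi_i(x_i)=\frac{\mathbb E[F\mid x_1,\dots,x_i]}{\mathbb E[F\mid x_1,\dots,x_{i-1}]},\qquad \psi_i(y_i)=\Big(\frac{\mathbb E[g^2\mid y_1,\dots,y_i]}{\mathbb E[g^2\mid y_1,\dots,y_{i-1}]}\Big)^{1/2},$$
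suppressing the dependence on earlier coordinates. Then $F=(\mathbb EF)\prod\phi_i$ and $g=\prod\psi_i$.

Changing one coordinate changes $F$ by a factor of at most $D$. So Lemma 5 applies to $(\phi_i,\psi_i)$, and we denote its objects by $a_i,b_i,d_i,w_i,\tau_i,\xi_i$. The functions $a_i,\tau_i,\xi_i$ are determined by $x_1,\dots,x_{i-1}$.

Let $\sigma(x)$ be the first $i$ with $\prod_{j\le i}\phi_j(x_j)>\lambda$, or $n$ if there is none. The event $\{i\le\sigma\}$ depends only on $x_1,\dots,x_{i-1}$.

**Summation by parts.** Let $x^{i\to u}$ be $x$ with its $i$-th coordinate replaced by $u$. Put
$$Q(x)=\sum_{i\le\sigma}(\phi_i(x_i)-1),\qquad \mathcal Df(x)=\sum_{i\le\sigma}\sum_ua_i(x_i,u)\big(f(x^{i\to u})-f(x)\big).$$
By (3), $\mathbb E\,\mathcal Df=\mathbb E[Qf]$ for all $f$. Convexity gives $\mathcal D(F-\lambda)_+\ge1_A\mathcal DF$, and so $\mathbb E[1_AQ(F-\lambda)]\ge\mathbb E[1_A\mathcal DF]$. On $A$ we have $Q\ge\sum_{i\le\sigma}\log\phi_i\ge\log\lambda$. Therefore
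$$\lambda\log\lambda\;\mu(A)\le\mathbb E[1_A(QF-\mathcal DF)]. \tag{8}$$

**Linearization.** Now let $(X_i,Y_i)_{i\le n}$ be independent copies of the pair in §2.1, with natural filtration $(\mathcal F_i)$. Write $X,Y$ for the two vectors. Set
$$Z_i=\prod_{j\le i}w_j,\qquad \Xi_i=\sum_{j\le\min(i,\sigma)}\xi_j(X_j,Y_j).$$
The process $Z$ is a positive supermartingale with $Z_0=1$, and
$$G(X)^{q-1}g(Y)=(\mathbb EF)^{1/p}Z_n\le Z_n.$$

For every $\tau>0$, convexity of $s\mapsto s^q$ gives
$$F(x^{i\to u})\ge G(x)^{q-1}\big[q\tau^{q-1}G(x^{i\to u})-(q-1)\tau^qG(x)\big].$$
Also
$$G(x^{i\to u})=\mathbb E\Big[g(Y)\frac{k(u,Y_i)}{k(x_i,Y_i)}\,\Big|\,X=x\Big].$$
Comparing with (4), we get $(QF-\mathcal DF)(x)\le G(x)^{q-1}\mathbb E[g(Y)\Xi_n\mid X=x]$. Hence, by (8) and $\mathbb EZ_n\le1$,
$$\lambda\log\lambda\;\mu(A)\le\mathbb E[Z_n|\Xi_n|]\le\big(\mathbb E[Z_n\Xi_n^2]\big)^{1/2}. \tag{9}$$

**The second moment.** On $\{i\le\sigma\}$, (6) gives
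$$\begin{aligned}\mathbb E[Z_i\Xi_i^2\mid\mathcal F_{i-1}]&\le Z_{i-1}\big[(1-d_i)\Xi_{i-1}^2+2\beta b_i\sqrt{d_i}\,|\Xi_{i-1}|+\beta^2b_i^2\big]\\&\le Z_{i-1}\big[\Xi_{i-1}^2+2\beta^2b_i^2\big].\end{aligned}$$
Next let
$$R_i=\pi_*^{-2}+\log(\lambda/\pi_*)-\sum_{j\le\min(i,\sigma)}\log\phi_j(X_j).$$
Since $\phi_j\le1/\pi_*$, the definition of $\sigma$ gives $R_i\ge\pi_*^{-2}$. On $\{i\le\sigma\}$, (5) therefore yields
$$\begin{aligned}\mathbb E[Z_iR_i\mid\mathcal F_{i-1}]&=Z_{i-1}\big[(1-d_i)R_{i-1}-\mathbb E[w_i\log\phi_i(X_i)\mid\mathcal F_{i-1}]\big]\\&\le Z_{i-1}\big[R_{i-1}-\pi_*^2b_i^2\big].\end{aligned}$$
After time $\sigma$, both $\Xi$ and $R$ are constant. Thus $Z_i(\Xi_i^2+2\beta^2\pi_*^{-2}R_i)$ is a supermartingale, and
$$\mathbb E[Z_n\Xi_n^2]\le2\beta^2\pi_*^{-2}R_0\le C(\pi_*)\beta^2\log\lambda .$$
Together with (9), this proves Theorem 3. ∎

## 3. Proof of Corollary 4

Assume $0<\mu(A)<1$.

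**Setting (D).** Let $g\ge0$ with $\|g\|_2=1$, and let $G^*$ be the decreasing rearrangement of $G=T_{\sqrt\rho}g$ on $(0,1)$. For $m\in(0,1)$ put $\lambda=2M/(m\sqrt{\log(1/m)})$. Then $\lambda\ge m^{-1/2}$, so Theorem 3 gives $\mu(G^q>\lambda)\le m$. That is, $G^*(m)\le\lambda^{1/q}$. Consequently
$$\langle T_{\sqrt\rho}1_A,g\rangle\le\int_0^{\mu(A)}G^*(m)\,dm\le p\,\mu(A)^{1/p}\Big(\frac{2M}{\sqrt{\log(1/\mu(A))}}\Big)^{1/q}.$$
Take the supremum over $g$ and square. Combining the result with the hypercontractive bound $\langle1_A,T_\rho1_A\rangle\le\mu(A)^{2/p}$ gives (2). On the uniform cube $K$ is absolute, because $(Cq)^{2/q}$ is bounded.

**Setting (C).** Apply (2) to Hamming balls and use the central limit theorem. This shows that $\Lambda_\rho(\mu(A))$ is at most the right side of (2), with $K$ absolute. It remains to prove the known Borell-type comparison $\langle1_A,T_\rho1_A\rangle\le\Lambda_\rho(\mu(A))$.

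Let $\Phi$ be the Gaussian distribution function. We use two results of Bakry and Ledoux [BL], valid in setting (C):

- The function $\Phi^{-1}(P_{t/2}1_A)$ is Lipschitz with constant $k_t=(e^t-1)^{-1/2}$.
- The measure $\mu$ satisfies the Gaussian isoperimetric inequality. Hence every $k_t$-Lipschitz function has the law of $\zeta(N)$ for some nondecreasing $k_t$-Lipschitz function $\zeta$.

Thus $P_{t/2}1_A$ has the law of $v(N)$, where $v=\Phi\circ\zeta$. For a Gaussian half-line of measure $\mu(A)$, the corresponding function is $v_*(x)=\Phi(k_tx+x_0)$ for some $x_0$. The difference $v_*-v$ has Gaussian mean zero. It is nonpositive to the left of some point and nonnegative to the right of it. Since $v_*+v$ is nondecreasing, $\mathbb E[(v_*^2-v^2)(N)]\ge0$, which is the comparison.

**The last assertion.** With $p=1+\rho$, the density of $(N,N')$ at $(a+x,a+y)$ is
$$\frac1{2\pi\sqrt{p\varepsilon}}\exp\Big(-\frac{a^2}p-\frac{a(x+y)}p-\frac{(x+y)^2}{4p}-\frac{(x-y)^2}{4\varepsilon}\Big). \tag{10}$$
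Let $a\ge1$ and $m=\mathbb P(N\ge a)\asymp e^{-a^2/2}/a$. Integrating (10) over $[0,1/a]^2$ gives
$$\Lambda_\rho(m)\ge c\,m^{2/p}a^\theta(1+\varepsilon a^2)^{-1/2}\ge c\,m^{2/p}(1+\varepsilon a^2)^{-1/q}.$$
Here $a^2\asymp\log(1/m)$, so (2) gives the assertion. For $a<1$ we have $\Lambda_\rho(m)\ge c$, and there is nothing to prove. ∎

## 4. The upper bounds

Let $(P_s)$ be a symmetric Markov semigroup on a probability space, with Dirichlet form $\mathcal E(f)=\sum_i\|\Gamma_if\|_2^2$, where $\Gamma_if\ge0$. Assume that, for some $\kappa\ge0$,
$$\Gamma_iP_sf\le e^{-\kappa s}P_s\Gamma_if,\qquad \operatorname{Ent}(f^2)\le2\mathcal E(f). \tag{11}$$
This is the framework of [B], which goes back to Cordero-Erausquin and Ledoux. The log-Sobolev inequality implies that the spectral gap is at least $1$. By Gross's theorem it also gives $\|P_s\|_{p_1\to p_2}\le1$ when $p_2-1\le e^{2s}(p_1-1)$; see [BGL, DS].

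**Proposition 6.** Fix $t>0$ and $p=1+r\in(1,2)$ with $\|P_{t/2}\|_{p\to2}\le1$, and define $q,\varepsilon,\theta$ from $p$ as before. Suppose $\operatorname{Var}f=1$ and $W(f)\le\delta=e^{-L}\le1$. Write $S(s)=\operatorname{Cov}(f,P_sf)$.

(a) We have $S(t)\le Ce^{-\kappa t}\delta^\theta(1+rL)^{-\theta}$.

(b) If $P_t$ also satisfies (2) for all $A$, with $K\ge1$, then $S(t)\le CKe^{-\kappa t}\delta^\theta(1+r\varepsilon^3L)^{-1/p}$.

*Proof.* **Step 1: from sets to functions.** We claim that for $g\ge0$ and $\ell\ge0$,
$$\|P_{t/2}g\|_2^2\le\omega(\ell)\,e^{-\theta\ell}\big(e^\ell\|g\|_1^2+\|g\|_2^2\big), \tag{12}$$
where $\omega=1$ in case (a) and $\omega(\ell)=CK(1+\varepsilon^3\ell)^{-1/q}$ in case (b). With $\omega=1$, this follows from $\|g\|_p\le\|g\|_1^\theta\|g\|_2^{1-\theta}$.

In case (b), put $m=m(y)=\mu(g>y)$. Minkowski's inequality and (2) give
$$\|P_{t/2}g\|_2\le\sqrt K\int_0^\infty m^{1/p}\big(1+\varepsilon\log(1/m)\big)^{-1/(2q)}dy .$$
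Split the integral according to whether $m\ge e^{-\ell}$. Since $e^s(1+\varepsilon s)^{-1/2}$ increases for $s\ge0$, the integral is at most
$$(1+\varepsilon\ell)^{-1/(2q)}\Big(e^{\ell/q}\|g\|_1+\int_0^\infty\min(m,e^{-\ell})^{1/p}dy\Big).$$
Let $y_0=e^{\ell/2}\|g\|_2$. The range $y\le y_0$ contributes at most $e^{-\theta\ell/2}\|g\|_2$ to the last integral. For the remaining range, Cauchy–Schwarz and $m\le\|g\|_2^2/y^2$ give
$$\int_{y_0}^\infty m^{1/p}dy\le\Big(\int_0^\infty ym\,dy\Big)^{1/2}\Big(\int_{y_0}^\infty m^\theta\frac{dy}y\Big)^{1/2}\le\frac{e^{-\theta\ell/2}\|g\|_2}{2\sqrt\theta}.$$
So (12) holds with the factor $CK\theta^{-1}(1+\varepsilon\ell)^{-1/q}$ in place of $\omega$.

Since $\varepsilon^{-\theta}\le\varepsilon^{-\varepsilon}\le2$, we have $\theta^{-1}\le2/\varepsilon\le4\varepsilon^{-2/q}$. The factor is therefore at most $CK(\varepsilon^3\ell)^{-1/q}$. Taking the minimum with $1$ proves the claim.

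**Step 2: a short time interval.** Put $E(s)=\mathcal E(P_{s/2}f)=-S'(s)$, so that $\int_0^\infty E=1$. Apply (12) to $g_i=\Gamma_iP_{s/2}f$ and sum over $i$. By (11),
$$E(t+s)\le e^{-\kappa t}\sum_i\|P_{t/2}g_i\|_2^2\le e^{-\kappa t}\omega(\ell)e^{-\theta\ell}\big(e^\ell\delta+E(s)\big).$$
For $0<h\le1$, take $e^{-\ell}=h\delta$ and integrate over $s\in[0,h]$. As $\omega$ is nonincreasing,
$$S(t)-S(t+h)\le2e^{-\kappa t}\omega(L)(h\delta)^\theta. \tag{13}$$

**Step 3: a later time.** Gross's theorem gives $\|P_{(t+1)/2}\|_{p_1\to2}\le1$ for $p_1=1+r/e$, and $2/p_1-1\ge\theta+r/3$. Apply (13) at time $t+1$, with exponent $p_1$, $\omega=1$ and $h=1$. The spectral gap gives $S(t+2)\le S(t+1)/e$, so
$$S(t+1)\le Ce^{-\kappa t}\delta^\theta e^{-rL/3}. \tag{14}$$

**Step 4: conclusion.** For $x\ge0$ we have $1\le2(1-e^{-hx})+e^{1/h-x}$, as one sees by separating the cases $x\ge1/h$ and $x<1/h$. By the spectral theorem,
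$$S(t)\le2\big(S(t)-S(t+h)\big)+e^{1/h}S(t+1).$$
Choose $1/h=1+rL/6$. Then (13) and (14) give
$$S(t)\le Ce^{-\kappa t}\delta^\theta\big[\omega(L)(1+rL)^{-\theta}+e^{-rL/6}\big].$$
Both parts follow, because $e^{-rL/6}\le6/(1+rL)$ and $\theta+1/q=1/p$. ∎

**Upper bound in Theorem 1.** On the uniform cube and in setting (C), (11) holds with $\kappa=1$. In (C) this is the Bakry–Émery theorem, with the gradient bound applied in each factor [BGL]. Apply Corollary 4 and Proposition 6(b), with $r=\rho=e^{-t}$. ∎

**Upper bound in Theorem 2.** In setting (D), $\mathbb E_i$ commutes with $P_s$. Also $\alpha\operatorname{Ent}(f^2)\le2\mathcal E(f)$ for some $\alpha=\alpha(\pi_*)>0$ [DS]. Hence (11) holds with $\kappa=0$ for $P_{s/\alpha}$ and $\alpha^{-1/2}\Gamma_i$. For $\delta\le\alpha$, apply Corollary 4 and Proposition 6(b), with $\delta/\alpha$ in place of $\delta$. For $\delta>\alpha$, use $B\le1$. ∎

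*Remarks.* The upper bound in Theorem 2 holds, with the same proof, for non-identical factors. One takes for $p$ the largest of their exponents, and the constant depends on $\rho$, $p$ and the smallest atom. Proposition 6(a) needs only (11), so after rescaling time it also applies to the Schreier graphs and spheres of [B]. We do not claim sharpness for those models.

## 5. The lower bounds

### 5.1 Theorem 1

Here $p=1+\rho$. For $a\ge1$, put $w=\min(1,1/(\varepsilon a))\in[1/a,1]$. On the Gaussian line, consider the bounded nondecreasing function
$$f(x)=1_{x\ge a}\exp\big(\tfrac a2\min(x-a,w)\big).$$
For smooth bounded nondecreasing functions, integration by parts gives $W(f)=(\mathbb E[Nf(N)])^2$. We use this formula to define $W$ for our $f$. Then $W$, $\operatorname{Var}$ and $S_\rho$ all converge under mollification.

Direct integration gives
$$\mathbb Ef\asymp e^{-a^2/2}/a,\qquad \mathbb E[Nf(N)]\asymp e^{-a^2/2},\qquad \mathbb Ef^2\asymp we^{-a^2/2}.$$
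The support of $f$ has measure less than $1/2$, so $\operatorname{Var}f\asymp\mathbb Ef^2$. Thus
$$\delta_a:=W(f)/\operatorname{Var}f\asymp e^{-a^2/2}/w .$$
Cauchy–Schwarz gives $\delta_a\le1$, and $1+\log(1/\delta_a)\asymp a^2$.

Integrate $f(a+x)f(a+y)$ against (10) over $[0,w]^2$. Since $1/p-1/2=\theta/2$ and $\theta aw\le1$,
$$\mathbb E[f(N)f(N')]\ge c\,e^{-a^2/p}\,w\min(1,w/\sqrt\varepsilon). \tag{15}$$
As $w\ge1/a$, the right side is at least $ce^{\rho a^2/2}(\mathbb Ef)^2$. Fix a large absolute constant $C_0$.

*Case $\rho a^2\ge C_0$.* Then $S_\rho(f)$ is at least half the left side of (15). Put $u=(1+\varepsilon^3a^2)^{-1/2}$, so that $w\ge\sqrt\varepsilon\,u$. Using $\varepsilon^\theta\ge1/2$, we obtain
$$\frac{S_\rho(f)}{\operatorname{Var}f}\ge c\,e^{-\theta a^2/2}u\ge c(\delta_aw)^\theta u\ge c\,\delta_a^\theta(1+\varepsilon^3a^2)^{-1/p}\ge c\Psi(\rho,\delta_a).$$
The last step uses $\rho(1+\rho z)^{-1/p}\le(1+z)^{-1/p}$ for $z\ge0$.

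*Case $\rho a^2<C_0$.* The first Hermite coefficient gives $S_\rho(f)\ge\rho W(f)$. Since $1-\theta\le2\rho$, we have $\delta_a^{1-\theta}\ge c$. Hence
$$S_\rho(f)/\operatorname{Var}f\ge\rho\delta_a\ge c\rho\delta_a^\theta\ge c\Psi(\rho,\delta_a).$$

The map $a\mapsto\delta_a$ is continuous and tends to $0$, and $\delta_1\asymp1$. Given $\delta\in(0,1]$, choose $a$ with $\delta_a=\delta_1\delta/2$. Then
$$W(f)<\delta\operatorname{Var}f,\qquad S_\rho(f)>c\Psi(\rho,\delta)\operatorname{Var}f. \tag{16}$$
Mollifying $f$ proves the Gaussian lower bound.

On the uniform cube, a monotone function $F$ has $\|\Gamma_iF\|_1=\mathbb E[x_iF]$. If $F$ is also invariant under a transitive group of coordinate permutations, then
$$W(F)=\Big(\mathbb E\Big[F\cdot n^{-1/2}\sum_ix_i\Big]\Big)^2 .$$
By the central limit theorem, $f_n(x)=f(n^{-1/2}\sum_i x_i)$ satisfies (16) for large $n$. Fix such an $n$. On $m$ disjoint blocks of $n$ variables, define the monotone Boolean function
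$$F_m=\operatorname{sgn}\sum_{j\le m}\big(f_n(x^{(j)})-\mathbb Ef_n\big),\qquad \operatorname{sgn}0=1 .$$
It also has a transitive symmetry group. As $m\to\infty$, the bivariate central limit theorem gives
$$\mathbb EF_m\to0,\qquad W(F_m)\to\frac2\pi\,\frac{W(f_n)}{\operatorname{Var}f_n},\qquad S_\rho(F_m)\to\frac2\pi\arcsin\frac{S_\rho(f_n)}{\operatorname{Var}f_n}.$$
So $F_m$ satisfies (16) for large $m$, with a smaller absolute constant $c$. ∎

### 5.2 Theorem 2

The uniform cube is covered by Theorem 1, so we exclude it. Constants may now depend on $\pi$ and $\rho$.

**A nonconstant extremizer.** Let $\xi$ be a centered function on $\Omega$ with variance $1$. As $s\to0$,
$$\|1+s\xi\|_p^2-\|T_{\sqrt\rho}(1+s\xi)\|_2^2=(p-1-\rho)s^2+\tfrac13(p-1)(p-2)s^3\,\mathbb E\xi^3+O(s^4).$$
The left side is nonnegative. Some such $\xi$ has $\mathbb E\xi^3\ne0$, because $\pi_*<1/2$. Therefore $p>1+\rho$.

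Take $p_j\uparrow p$ with $p_j<p$. By minimality of $p$, there are functions $h_j\ge0$ on $\Omega$ with mean $1$ and $\|T_{\sqrt\rho}h_j\|_2>\|h_j\|_{p_j}$. The expansion above holds uniformly in $\xi$ and in the exponent, so $h_j$ stays away from the constant $1$ for large $j$. By compactness and rescaling, there is a nonconstant $h\ge0$ with $\langle h,T_\rho h\rangle=\|h\|_p=1$.

Since $\|T_\rho h\|_q\le1$, equality in Hölder's inequality gives $T_\rho h=h^{p-1}$. In particular $h>0$.

**The example.** Put $H(x)=\prod_{i\le n}h(x_i)$ and $m=\mathbb E[h^p\log h]>0$. Under the probability measure $H^p\mu$, the variable $\log H$ is a sum of $n$ independent copies of a bounded nonconstant variable with mean $m$. Let
$$A_n=\{|\log H-nm|\le R\}.$$
By the Berry–Esseen theorem, for a large fixed $R$ and all large $n$ we have $\mathbb E[H^p1_{A_n}]\asymp n^{-1/2}$. Hence
$$\mu(A_n)\asymp e^{-pnm}n^{-1/2}.$$
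The operator $T_\rho$ is positive semidefinite, $T_\rho H=H^{p-1}$, and $\langle H,T_\rho H\rangle=1$. By Cauchy–Schwarz,
$$\langle1_{A_n},T_\rho1_{A_n}\rangle\ge\big(\mathbb E[1_{A_n}H^{p-1}]\big)^2\asymp e^{-2nm}/n\asymp\mu(A_n)^{2/p}n^{-1/q}.$$
The term $\mu(A_n)^2$ is exponentially smaller, so the same lower bound holds for $S_\rho(1_{A_n})$.

Each influence $\|\Gamma_i1_{A_n}\|_1$ is at most $2\mu(A_n)$. Thus $W(1_{A_n})\le\delta_n\operatorname{Var}1_{A_n}$ for large $n$, where $\delta_n=8n\mu(A_n)$. Since $\log(e/\delta_n)\asymp n$,
$$\frac{S_\rho(1_{A_n})}{\operatorname{Var}1_{A_n}}\ge c\,\mu(A_n)^\theta n^{-1/q}\asymp\delta_n^\theta\Big(\log\frac e{\delta_n}\Big)^{-1/p}.$$
These estimates hold for all $n\ge n_0(\pi,\rho)$, and we have $\delta_n\to0$ and $\delta_{n+1}\asymp\delta_n$. Given $\delta\in(0,1]$, take the first $n\ge n_0$ with $\delta_n\le\delta$. Then $\delta_n\asymp\delta$, which completes the proof. ∎
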